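# Coupling threshold and exact cost of weak measurements in direct path state characterization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Direct state characterization obtains the amplitudes of a quantum state from weak values. A neutron experiment has shown that a strong coupling does this more precisely than a weak one [Denkmayr *et al.*, arXiv:1604.04102]. Here we determine the precision that the best nonadaptive direct scheme can guarantee for all pure states of $d$ paths, as a function of the coupling strength $\alpha$. With $N$ particles, the quantum limit $(d-1)/N$ for the mean infidelity is reached asymptotically if and only if $\cos\alpha\le\pi/4$, in every dimension. Below this threshold we solve the two-path problem exactly. For general $d$ the optimum is $[d+\sqrt{3d/[32(d+1)]}\,/\alpha+O(1)]/N$, and a spin-1/2 meter attains it. Weakness therefore costs an additive term of order $1/\alpha$, in place of the factor of order $1/\alpha^2$ paid by the standard protocols.

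---

The weak value of Aharonov, Albert and Vaidman [1] became a method of state characterization when Lundeen *et al.* [2] used it to read a wave function off a meter. For a preselected state $|\psi\rangle$ and a postselected state $|q\rangle$, the projector on path $j$ has the weak value

$$
\langle\hat\Pi_j\rangle_{\rm w}=\frac{\langle q|j\rangle\langle j|\psi\rangle}{\langle q|\psi\rangle}. \tag{1}
$$

If $|q\rangle$ is unbiased with respect to the paths, these numbers give the amplitudes of $|\psi\rangle$ up to known phases and a common factor. The price is statistical [3]. Coupling one of $d$ projectors at a time, with a small angle $\theta$, leaves a mean square error of about $d^2/(N\theta^2)$ after $N$ particles [4].

The coupling need not be weak [4,5]. Denkmayr *et al.* [6] used the spin of a neutron as a meter for its path, and found a rotation of $90^\circ$ superior to one of $15^\circ$. Gross *et al.* [7] described direct protocols as generalized measurements, showed that all exit ports should be kept, and optimized the coupling numerically for a qubit. Further optimal couplings are given in Refs. [8–10]. Each of these results concerns a particular protocol. They leave open how much of the loss is forced by the weakness itself.

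The benchmark is known. For a uniformly random pure state, no measurement on $N$ copies gives a mean infidelity below $(d-1)/(N+d)$ [11]. The unitarily invariant (Haar) measurement on single copies attains this limit asymptotically [11,12]. Projective 3-designs [13,14] and a fixed number of random bases [15] come within constant factors of it, but these works do not restrict the coupling or the final basis. A direct scheme always ends in an unbiased basis, and such bases alone are blind to the population change of a balanced two-path state [16].

Here we optimize over all meters, meter read-outs, unbiased postselections and estimators at a given strength. We find a sharp threshold for reaching the quantum limit and determine the cost below it. The work is entirely analytical.

A run of a direct scheme starts with a path-conserving interaction,

$$
|\psi\rangle|m\rangle\;\longmapsto\;\sum_{j=1}^d\psi_j|j\rangle|m_j\rangle ,\qquad d\ge2. \tag{2}
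$$

The meter may have any dimension, and a mixed meter is replaced by its purification. The path is then measured in a basis $\{|q\rangle\}$ with $|\langle q|j\rangle|^2=1/d$. This leaves the meter in the state $\langle q|\psi\rangle\sum_j\langle\hat\Pi_j\rangle_{\rm w}|m_j\rangle$, on which any measurement may be made. All settings may change from run to run, also at random, but they may not depend on the outcomes of earlier runs.

The interaction multiplies the coherence between two paths by the overlap of their meter states. We therefore define the strength $\alpha\in(0,\pi/2]$ by

$$
\cos\alpha=\text{mean of }|\langle m_j|m_k\rangle|\text{ over pairs }j\ne k\text{ and over runs}. \tag{3}
$$

For spin rotations by $\pm\alpha$ in two paths, this is the angle used in Ref. [6]. The figure of merit is

$$
R_d(\alpha)=\limsup_{N\to\infty}\;N\,\inf\,\sup_\psi\;\big\langle 1-|\langle\hat\psi|\psi\rangle|^2\big\rangle . \tag{4}
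$$

The brackets average over the data. The infimum runs over all schemes of strength at most $\alpha$ and all estimators $\hat\psi$. All bounds below also hold for the lower limit, and $R_d\ge d-1$ by Ref. [11].

Let $\alpha_c=\arccos(\pi/4)\approx38.2^\circ$. For $\alpha<\alpha_c$ define $\kappa,\eta\in(0,1)$ by

$$
\cos\alpha=\frac{\arcsin\kappa+\sqrt{1-\kappa^2}}{1+\kappa}=\eta+(1-\eta)\frac\pi4 . \tag{5}
$$

We prove that for every $d\ge2$

$$
R_d(\alpha)=d-1\quad\text{if and only if}\quad\alpha\ge\alpha_c, \tag{6a}
$$

$$
\frac{(1-\kappa)^2}{4\kappa}\le R_d(\alpha)-(d-1)\le\frac{\eta^2}{1-\eta^2}\quad\text{for }\alpha<\alpha_c, \tag{6b}
$$

$$
R_d(\alpha)=d+\sqrt{\frac{3d}{32(d+1)}}\;\frac1\alpha+O(1). \tag{6c}
$$

The left inequality in (6b) is an equality for $d=2$. The remainder in (6c) is bounded by a constant independent of both $d$ and $\alpha$.

The derivation starts from the outcome statistics. Refining the meter measurement to rank-one elements $|e\rangle\langle e|$ loses no information. An outcome then has the amplitude $\sum_j\langle q|j\rangle\langle e|m_j\rangle\psi_j$. After rescaling, we label it by a vector $v$ with $\|v\|^2=d$ and write its probability as

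$$
|Z|^2\,\mu(dv),\qquad Z=\sum_jv_j\psi_j . \tag{7}
$$

Here $\mu$ is a probability measure that includes the average over runs. Its mean is denoted by $\mathbb E$, and completeness reads $\mathbb E\,v_j\bar v_k=\delta_{jk}$. Put $v_j=r_ju_j$ with $r_j\ge0$ and $|u_j|=1$, and let $x_j=r_j^2$. For one setting, unbiasedness and the triangle inequality give

$$
\mathbb E\,r_jr_k=\frac1d\sum_{q,e}|\langle m_j|e\rangle\langle e|m_k\rangle|\ge|\langle m_j|m_k\rangle| .
$$

One may apply a common random phase pattern and path permutation to all particles and undo them in the estimate. This cannot increase the worst-case error. It thus suffices to consider *symmetric* $\mu$, for which the $u_j$ are uniform and independent of each other and of $r$, and the law of $r$ is permutation invariant. The strength enters through

$$
\mathbb E\,r_1r_2\ge\cos\alpha . \tag{8}
$$

Conversely, every symmetric $\mu$ satisfying (8) is realized by a direct scheme. Take as $|m_j\rangle$ the function $r\mapsto r_j$, regarded as a unit vector in $L^2$ of the law of $r$, and let the meter read-out be $r$. These states span at most $d$ dimensions and have overlaps $\mathbb E\,r_1r_2$. Random phase shifters in front of a fixed Fourier beam splitter supply the $u_j$, as in coded diffraction [17].

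We call a symmetric $\mu$ *regular* if all $r_j>0$ almost surely. Then $Z\ne0$ almost surely for every state. By phase symmetry we may take $\psi_j=\sqrt{p_j}\ge0$. For a unit vector $\delta\perp\psi$ put $\Delta=\sum_jv_j\delta_j$. The Fisher information for the change $\delta$ is $4F(\delta)$, where

$$
F(\delta)=\mathbb E\frac{(\operatorname{Re}\bar Z\Delta)^2}{|Z|^2}=\frac{1+\operatorname{Re}\,\delta^{T}S\delta}{2},\qquad S_{jk}=\mathbb E\Big[v_jv_k\frac{\bar Z}{Z}\Big]. \tag{9}
$$

The matrix $S$ is real and symmetric, and $S\psi=\psi$. Let $s_1,\dots,s_{d-1}$ be its remaining eigenvalues. The eigenvalues of $F$ form the pairs $(1\pm s_i)/2$, a known property of pure-state models [14,16]. The Cramér–Rao value of $N$ times the infidelity is therefore

$$
K(\psi)=\sum_i\frac1{1-s_i^2}=d-1+\sum_i\frac{s_i^2}{1-s_i^2}. \tag{10}
$$

Appendix A constructs an estimator that attains $\max_\psi K$ whenever $\mu$ is regular and $K$ is finite everywhere.

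Three properties of $S$ are needed. Fix $r$, and put $A_j=\psi_jr_j$ and $Z_j=Z-A_ju_j$. Expand the denominator of

$$
\frac{\bar Z}{Z}=\frac{A_j\bar u_j+\bar Z_j}{A_ju_j+Z_j}
$$

as a geometric series, separately for $|Z_j|<A_j$ and $|Z_j|>A_j$. Averaging over $u_j$ alone gives

$$
\mathbb E_{u_j}\Big[u_j^2\frac{\bar Z}Z\Big]=\Big(1-\frac{|Z_j|^2}{A_j^2}\Big)_+,\qquad
\mathbb E_{u_j}\Big[u_j\frac{\bar Z}Z\Big]=\frac{A_j\bar Z_j}{\max(A_j^2,|Z_j|^2)},
$$

where $y_+=\max(y,0)$.

As $u_k$ varies, $\zeta=Z_j$ runs over a circle of radius $A_k$. By Stokes' theorem, the average of $u_k\Phi(\zeta)$ is $1/(\pi A_k)$ times the integral of $\partial\Phi/\partial\bar\zeta$ over the enclosed disc. For $\Phi=\bar\zeta/\max(A_j^2,|\zeta|^2)$, this derivative equals $A_j^{-2}$ when $|\zeta|<A_j$ and vanishes outside. This yields the first two properties,

$$
p_jS_{jj}=\mathbb E\,(A_j^2-|Z_j|^2)_+,\qquad S_{jk}\ge0 . \tag{11}
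$$

For the third, note that the functions $v_jv_k$ with $j\le k$ are orthogonal, with squared norms $\mathbb E\,x_jx_k$. The normalization $\sum_jx_j=d$ implies $\mathbb E\,x_1x_2\le1$. If also $\mathbb E\,x_1^2\le2$, Bessel's inequality for the unimodular function $Z/\bar Z$ gives $\sum_{j<k}S_{jk}^2+\frac12\sum_jS_{jj}^2\le1$. This says $\operatorname{Tr}S^2\le2$. Removing the eigenvalue 1, we find

$$
\sum_is_i^2\le1\qquad\text{if }\mathbb E\,x_1^2\le2 . \tag{12}
$$

The lower bounds come from states that occupy two paths, with $p_{1,2}=(1\pm z)/2$. Let $f(z)$ be the value of $F$ for the population change $\delta=(\sqrt{p_2},-\sqrt{p_1},0,\dots,0)$. Outcomes with $x_1=x_2=0$ do not contribute, so regularity is not needed here.

The upper $2\times2$ block of $S$ has the eigenvectors $\psi$ and $\delta$, hence $f=(S_{11}+S_{22})/2$. Put $t=(x_1-x_2)/(x_1+x_2)$, and let $\mathbb E'$ be the mean with weight $(x_1+x_2)/2$. Then $\mathbb E't=0$, and Eq. (11) gives

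$$
f(z)=\frac{U(z)-z^2}{1-z^2},\qquad U(z)=\mathbb E|p_1x_1-p_2x_2|=\mathbb E'|z+t| . \tag{13}
$$

Now use the identity

$$
\sqrt{1-t^2}=\frac12\int_{-1}^1\frac{1+tz-|z+t|}{(1-z^2)^{3/2}}\,dz .
$$

It holds because both sides vanish at $t=\pm1$ and have the same second derivative. The $\mathbb E'$ mean of the left side is $\mathbb E\,r_1r_2$. Since $1-U=(1-f)(1-z^2)$ and $f$ is even, we obtain the sum rule

$$
\mathbb E\,r_1r_2=\int_0^{\pi/2}\big[1-f(\sin\beta)\big]\,d\beta . \tag{14}
$$

This relation is the origin of the threshold. The quantum limit requires $f=1/2$ for every state, which makes the integral equal to $\pi/4$.

To make this quantitative, observe that $U(z)\ge|z|$ by convexity, so $1-f(z)\le1/(1+|z|)$. If $f>\kappa/(1+\kappa)$ held throughout $[0,\kappa]$, Eq. (14) would give

$$
\mathbb E\,r_1r_2<\int_0^{\pi/2}\frac{d\beta}{1+\max(\kappa,\sin\beta)}=\frac{\arcsin\kappa+\sqrt{1-\kappa^2}}{1+\kappa}. \tag{15}
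$$

The integral decreases strictly from 1 to $\pi/4$ as $\kappa$ goes from 0 to 1, so Eq. (5) defines $\kappa$ uniquely. For that $\kappa$, Eq. (15) contradicts (8). Every scheme thus has some $z\in[0,\kappa]$ with $f(z)\le\kappa/(1+\kappa)$.

Appendix B shows that a bound $f(z)\le f_*\le1/2$ of this kind implies, for all estimators,

$$
R_d(\alpha)\ge d-2+\frac1{4f_*(1-f_*)} . \tag{16}
$$

With $f_*=\kappa/(1+\kappa)$ this is the left inequality in (6b). It also proves the necessity of the threshold in (6a).

For $d=2$ the bound is attained as follows. Let $x_{1,2}=1\pm t$, where $t$ has the constant density $1/(1+\kappa)$ on $[-\kappa,\kappa]$ and the remaining probability is split equally between $t=\pm\kappa$. Then $U=(\kappa+z^2)/(1+\kappa)$ for $|z|\le\kappa$, and $U=|z|$ otherwise. Hence

$$
f(z)=\frac{\max(\kappa,|z|)}{1+\max(\kappa,|z|)} .
$$

By Eq. (14) the strength is exactly $\alpha$. Since $K=1/[4f(1-f)]$ for a qubit,

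$$
R_2(\alpha)=\frac{(1+\kappa)^2}{4\kappa}. \tag{17}
$$

In a neutron interferometer one draws $t$ and the phase shift at random and rotates an $x$-polarized spin about $z$ by $\pm\arcsin t$ in the two paths. The spin is then analyzed along $\pm y$ in both exit beams.

For general $d$, let $v$ be uniform on its sphere, which is the Haar measurement. Write $v=\sqrt d\,g/\|g\|$ with independent standard complex Gaussians $g_j$. The norm of $g$ is independent of its direction, so

$$
\mathbb E\,r_1r_2=(\mathbb E|g_1|)^2=\pi/4
$$

in every dimension. The measurement is therefore a direct scheme of strength $\alpha_c$. Unitary invariance gives $s_i=0$, which completes the proof of (6a).

Below the threshold, use this scheme with probability $1-\eta$ and set all $r_j=1$ otherwise. Equation (5) ensures (8). The $s_i$ are $\eta$ times those of the uncoupled measurement, so $\sum_is_i^2\le\eta^2$ by (12). Equation (10) now gives the right inequality in (6b).

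It remains to find the sharp behavior at weak coupling. Let $\bar r\le1$ be the mean of the $r_j$, and let $Q$ be the mean of $(r_j-r_k)^2$ over pairs. Then $\sum_j(r_j-\bar r)^2=(d-1)Q/2$. With the $r_j$ in increasing order,

$$
\sum_{j<k}|r_j-r_k|=\sum_j(2j-d-1)(r_j-\bar r).
$$

Since $\sum_j(2j-d-1)^2=d(d^2-1)/3$, the Cauchy–Schwarz inequality bounds the pair mean of $|r_j-r_k|$ by $\gamma\sqrt Q$, where

$$
\gamma=\sqrt{\frac{2(d+1)}{3d}} .
$$

Moreover $|x_j-x_k|\le2\bar r|r_j-r_k|+(r_j-\bar r)^2+(r_k-\bar r)^2$, and (8) gives $\mathbb EQ\le2-2\cos\alpha\le\alpha^2$. Therefore

$$
f(0)=\tfrac12\mathbb E|x_1-x_2|\le\gamma\alpha+\tfrac12\alpha^2 . \tag{18}
$$

If the right side is at most $1/2$ we apply (16), and otherwise we use $R_d\ge d-1$. In both cases

$$
R_d\ge d-2+\frac1{4\gamma\alpha+2\alpha^2}\ge d+\frac1{4\gamma\alpha}-3 .
$$

This is the lower half of (6c).

Equality in the Cauchy–Schwarz step calls for equally spaced values. Accordingly, for small $\alpha$, rotate an $x$-polarized spin-1/2 meter about $z$ in path $j$ by

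$$
\theta_j=\alpha\sqrt{\frac6{d(d+1)}}\,\big[2\sigma(j)-d-1\big], \tag{19}
$$

where $\sigma$ is a random permutation. Use random phase shifts, and analyze the spin along $\pm y$ at every port.

The overlaps are $\cos[(\theta_j-\theta_k)/2]$, and the pair mean of $(\theta_j-\theta_k)^2/4$ is $\alpha^2$. Because $\cos\sqrt y$ is convex on the relevant range, the strength is at most $\alpha$. The resulting $\mu$ is regular, with $x_j=1+\xi_j$ and $\xi_j=\sin\theta_j$. The second spin outcome reverses the sign of $\xi$, which leaves its law unchanged. The pair mean of $|\sigma(j)-\sigma(k)|$ is $(d+1)/3$, so

$$
f(0)=\tfrac12\mathbb E|\xi_1-\xi_2|=\gamma\alpha\,[1-O(\alpha^2)] .
$$

Appendix C shows that no state is appreciably worse than the balanced two-path state:

$$
F_{\min}:=\min_{\psi,\delta}F(\delta)\ge f(0)\,[1-O(\alpha)], \tag{20}
$$

uniformly in $d$. By (12), at most one eigenvalue pair can be close to this extreme. More precisely, Eqs. (10) and (12) give

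$$
K\le d-1+\frac1{1-\max_is_i^2}\le d-1+\frac1{4F_{\min}(1-F_{\min})}\le d+\frac1{4\gamma\alpha}+O(1). \tag{21}
$$

This proves (6c) for $\alpha$ below an absolute constant $\alpha_0$. For larger $\alpha$, the scheme of strength $\alpha_0$ already gives $d+O(1)$.

Table I compares these limits with the read-out of Ref. [6], evaluated at $\psi=q$, where the weak value $w$ of $\hat\sigma_z$ vanishes. That read-out obtains $\operatorname{Re}w$ and $\operatorname{Im}w$ as $\frac12\cot(\alpha/2)$ times the $y$ and $z$ intensity differences, divided by $I_{x+}=\cos^2(\alpha/2)$. With $N/3$ particles per axis, each difference has variance $3\cos^2(\alpha/2)/N$. To leading order the mean infidelity is then $\langle|\hat w|^2\rangle=3/[N(1-\cos\alpha)]$.

**Table I.** Asymptotic values of $N$ times the mean infidelity for an ideal interferometer.

| Strength $\alpha$ | $15^\circ$ | $30^\circ$ | $90^\circ$ |
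|---|---|---|---|
| Read-out of Ref. [6] at $\psi=q$, $d=2$ | 88 | 22 | 3 |
| Optimum for the worst state, $d=2$ | 1.38 | 1.02 | 1 |
| Bounds on $R_d-(d-1)$, any $d$ | 0.37 to 2.43 | 0.02 to 0.17 | 0 |

The strong setting of Ref. [6] is indeed superior to the weak one. However, the unavoidable difference is only 38% in particle number, and nothing is gained beyond $38.2^\circ$.

The change is larger for many paths. The single-projector protocol has $\alpha^2\approx2\theta^2/d$, so its error is about $2d/(N\alpha^2)$. The spin scheme (19) lowers this to about $(d+0.31/\alpha)/N$ at the same mean loss of coherence. For $d\gg1/\alpha$, a weak coupling is as good as a strong one to leading order.

The results concern pure states, ideal detection, continuously variable phases, and large $N$ at fixed $d$. They do not cover feedback or sequences of noncommuting couplings. For $d>2$, our schemes for (6a) and (6b) use a $d$-level meter. The exact value below the threshold remains open for $d>2$, and we have not optimized the constant in (6c).

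In summary, direct path state characterization can reach the quantum limit for all pure states exactly when the mean meter overlap is allowed to fall to $\pi/4$. For weaker couplings we have found the exact optimum for two paths, and the optimum up to an additive constant for any number of paths. The matching schemes need only path-dependent meter operations, phase shifters, a meter read-out and one fixed beam splitter.

---

**Appendix A: The estimator.** Let $\mu$ be regular with $K$ finite everywhere. Put $b=\mathbb E\,x_1x_2>0$ and $a=\frac12\mathbb E(x_1-x_2)^2$. We have $a>0$, since otherwise $f(0)=0$. Averaging the phases in Eq. (7) shows that every density matrix element is read directly from a mean over the data:

$$
\psi_j\bar\psi_k=\frac{\langle\bar v_jv_k\rangle}{b}\quad(j\ne k),\qquad|\psi_j|^2=\frac{\langle x_j\rangle-b}{a}.
$$

Form this matrix from the first $n=\lceil N^{3/4}\rceil$ runs, and let $\phi$ be its leading eigenvector. Up to a phase, $\psi=\sqrt{1-\|h\|^2}\,\phi+h$ with $h\perp\phi$. Here $\|h\|^2$ is at most twice the squared Hilbert–Schmidt error of the matrix. The summands are bounded, so $\langle\|h\|^4\rangle=O(n^{-2})$ uniformly in $\psi$.

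We now apply a regularized one-step correction [18]. Regard $h$ as a vector in $\mathbb R^{2d-2}$, evaluate $Z$ at $\phi$, and define $Y$ by $Y\cdot h=2\operatorname{Re}(\bar Z\sum_jv_jh_j)$. The outcome density is $|Z|^2+Y\cdot h+O(\|h\|^2)$. For fixed $\epsilon>0$ put

$$
G=\frac{Y}{|Z|^2+\epsilon},\qquad J_\epsilon=\mathbb E\,[GY^T],\qquad\hat h=J_\epsilon^{-1}\big(\overline G-\mathbb E[|Z|^2G]\big),
$$

where $\overline G$ is the sample mean over the remaining runs.

The vector $G$ is bounded. Its mean is $\mathbb E[|Z|^2G]+J_\epsilon h+O(\|h\|^2)$, and its covariance is at most $J_\epsilon+O(\|h\|)$. The matrix $J_\epsilon$ is positive definite and continuous in $\phi$. Given $\phi$, we therefore have

$$
\langle\|\hat h-h\|^2\rangle\le\frac{\operatorname{Tr}J_\epsilon^{-1}+O(\|h\|)}{N-n}+O(\|h\|^4),
$$

with constants depending only on $\mu$ and $\epsilon$.

The estimate $\hat\psi\propto\phi+\hat h$ has infidelity at most $\|\psi-\phi-\hat h\|^2\le\|\hat h-h\|^2+\|h\|^4$. Thus $R_d\le\max_\phi\operatorname{Tr}J_\epsilon^{-1}$. As $\epsilon\downarrow0$, this trace decreases to $K(\phi)$, which is continuous by dominated convergence. Dini's theorem makes the convergence uniform, so $R_d\le\max K$. The data-taking is unaffected by $\phi$, and the scheme remains nonadaptive.

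**Appendix B: Proof of Eq. (16).** Assume that every symmetric $\mu$ satisfying (8) has $f(z)\le f_*\le1/2$ for some $z$ in a fixed interval $[0,z_0]$ with $z_0<1$. Let $\psi_0$ be the corresponding two-path state, and write $\psi=\sqrt{1-\|h\|^2}\,\psi_0+h$. Use real coordinates along an orthonormal basis $\delta^{(l)},i\delta^{(l)}$ of $\psi_0^\perp$, where $\delta^{(1)}$ is the population change. Choose a smooth product prior supported in $\|h\|\le\epsilon$.

Estimates at trace distance above $3\epsilon$ from $\psi_0$ can be replaced by $\psi_0$ without increasing the loss. The infidelity is then at least $[1-O(\epsilon)]\|\hat h-h\|^2$.

The Fisher information of the $N$ runs is $N$ times that of $\mu$. The van Trees inequality [19] bounds the prior-averaged square error of each coordinate from below by $1/[NI+O(\epsilon^{-2})]$. Here $I$ is the prior-averaged information of $\mu$ for that coordinate. Since

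$$
(\operatorname{Re}\bar Z\Delta)^2+(\operatorname{Im}\bar Z\Delta)^2=|Z|^2|\Delta|^2,
$$

the two values of $I$ in each pair add up to at most $4+O(\epsilon)$.

For $\delta^{(1)}$ we have in addition $I\le4f_*+o(1)$ as $\epsilon\to0$, uniformly in $\mu$. To see this, consider the phase average in Eq. (9) as a function of $r$, the state and the direction. It is continuous at every point $(r,\psi_0,\delta^{(1)})$. If $x_1+x_2>0$, this follows from dominated convergence. If $x_1+x_2=0$, it follows because the integrand is bounded by $|\Delta|^2$, which tends to zero. Uniformity follows because $r$ and $z$ range over compact sets.

Now let $N\to\infty$ and then $\epsilon\to0$. Each of the $d-2$ pairs with $l\ge2$ contributes at least 1. The first pair contributes at least $1/(4f_*)+1/[4(1-f_*)]$. Their sum is Eq. (16).

**Appendix C: Proof of Eq. (20).** All constants here are absolute, and $\alpha$ is small. We have $|\xi_j|\le\sqrt6\,\alpha$ and $f(0)\le\alpha$. By continuity we may take all $\psi_j>0$. By Eq. (9), the minimizing $\delta$ can be chosen real or purely imaginary. Write $F=F(\delta)$ and assume $F\le f(0)$, since otherwise there is nothing to prove.

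We first show that $\psi$ is close to a balanced two-path state. Put

$$
X=2\operatorname{Re}\bar Z\Delta=\sum_{jk}B_{jk}v_j\bar v_k,\qquad B_{jk}=\delta_j\psi_k+\psi_j\bar\delta_k .
$$

The Cauchy–Schwarz inequality and $\mathbb E|Z|^2=1$ give $4F\ge(\mathbb E|X|)^2$. For fixed $r$, multiply the $u_j$ by independent random signs, which does not change their law. Bonami's inequality $\|X\|_4\le3\|X\|_2$ for quadratic polynomials in signs [20] then yields $\mathbb E_uX^4\le324(\mathbb E_uX^2)^2$. By Hölder's inequality, $\mathbb E_u|X|\ge(\mathbb E_uX^2)^{1/2}/18$. Since $x_j\ge1/2$,

$$
\mathbb E_uX^2\ge\tfrac14\sum_{j\ne k}|B_{jk}|^2=\tfrac12-\sum_jy_j^2,\qquad y_j=\psi_j\operatorname{Re}\delta_j .
$$

Thus $F\le\alpha$ forces $\delta$ to be real, with $\sum_jy_j^2\ge\frac12-O(\alpha)$.

We have $\sum_jy_j=0$ and $\sum_j|y_j|\le1$. Label the paths so that $y_1$ is the largest and $y_2$ the smallest. Then $\sum_jy_j^2\le(y_1-y_2)/2$ and $y_1,-y_2\le1/2$, so both $y_1$ and $-y_2$ equal $\frac12-O(\alpha)$. Furthermore,

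$$
(\psi_1-\delta_1)^2+(\psi_2+\delta_2)^2+\sum_{j\ge3}(p_j+\delta_j^2)=2-2(y_1-y_2)=O(\alpha).
$$

It follows that $\sum_{j\ge3}p_j=O(\alpha)$ and $z:=p_1-p_2=O(\sqrt\alpha)$. For $j=1,2$ we get

$$
\delta_j^2/p_j=y_j^2/p_j^2=1+O(\alpha+|z|).
$$

Next we discard all terms but two. From $S\psi=\psi$ and $S_{jk}\ge0$,

$$
F=\frac14\sum_{jk}S_{jk}\psi_j\psi_k\Big(\frac{\delta_j}{\psi_j}+\frac{\delta_k}{\psi_k}\Big)^2\ge S_{11}\delta_1^2+S_{22}\delta_2^2 .
$$

Put $D=A_1^2-A_2^2=z+p_1\xi_1-p_2\xi_2$ and $W=|\sum_{j\ge3}A_ju_j|$. By Eq. (11), $F\ge[1-O(\alpha+|z|)]\,\mathbb ET$, where

$$
T=\int_0^{2\pi}\frac{d\chi}{2\pi}\Big[(D-W^2+2A_2W\cos\chi)_++(-D-W^2+2A_1W\cos\chi)_+\Big].
$$

Jensen's inequality gives $T\ge|D|-W^2$. Restricting the integral to $\cos\chi>0$ gives

$$
T\ge\frac2\pi(A_1+A_2)W-W^2\ge\frac W2-W^2 .
$$

Use the first bound for $W\le2|D|$ and the second for $2|D|<W\le1/4$. In both cases $T\ge|D|-4D^2$. For each $r$, Markov's inequality shows that $W>1/4$ has probability $O(\alpha)$. Since $T\ge0$ and $|D|=O(\alpha+|z|)$, we obtain

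$$
F\ge[1-O(\alpha+|z|)]\,\mathbb E|D| .
$$

Because $\mathbb E|D|\ge|z|$, this first implies $|z|\le2F\le2\alpha$. Finally, the law of $\xi$ is invariant under sign reversal and permutations. Convexity therefore gives

$$
\mathbb E|D|\ge\mathbb E|p_1\xi_1-p_2\xi_2|\ge\frac{p_1+p_2}2\,\mathbb E|\xi_1-\xi_2|=[1-O(\alpha)]f(0),
$$

and Eq. (20) follows.

---

[1] Y. Aharonov, D. Z. Albert, and L. Vaidman, Phys. Rev. Lett. **60**, 1351 (1988).

[2] J. S. Lundeen, B. Sutherland, A. Patel, C. Stewart, and C. Bamber, Nature **474**, 188 (2011).

[3] L. Maccone and C. C. Rusconi, Phys. Rev. A **89**, 022122 (2014).

[4] G. Vallone and D. Dequal, Phys. Rev. Lett. **116**, 040502 (2016), and its Supplemental Material.

[5] Y.-X. Zhang, S. Wu, and Z.-B. Chen, Phys. Rev. A **93**, 032128 (2016).

[6] T. Denkmayr, H. Geppert, H. Lemmel, M. Waegell, J. Dressel, Y. Hasegawa, and S. Sponar, Phys. Rev. Lett. **118**, 010402 (2017); arXiv:1604.04102.

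[7] J. A. Gross, N. Dangniam, C. Ferrie, and C. M. Caves, Phys. Rev. A **92**, 062133 (2015).

[8] X. Zhu, Y.-X. Zhang, and S. Wu, arXiv:1512.03652.

[9] X. Zhu, D. Zhang, R. Gao, Q. Wei, L. Liu, and Z. Luo, arXiv:2402.11484.

[10] S. P. Gervais and L. Giner, arXiv:2610.16871.

[11] M. Hayashi, J. Phys. A **31**, 4633 (1998).

[12] R. D. Gill and S. Massar, Phys. Rev. A **61**, 042312 (2000).

[13] S. Zhou and S. Chen, arXiv:2502.03536.

[14] Z. Yang, B. Xiao, and H. Zhu, arXiv:2611.17288.

[15] B. Xiao, Z. Yang, and H. Zhu, arXiv:2611.17281.

[16] W. Li and J. Liu, arXiv:2611.00599.

[17] E. J. Candès, X. Li, and M. Soltanolkotabi, Appl. Comput. Harmon. Anal. **39**, 277 (2015).

[18] A. W. van der Vaart, *Asymptotic Statistics* (Cambridge University Press, 1998), Sec. 5.7.

[19] R. D. Gill and B. Y. Levit, Bernoulli **1**, 59 (1995).

[20] A. Bonami, Ann. Inst. Fourier **20**, 335 (1970).
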